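\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ug}{U_q\mathfrak{g}}
\newcommand{\Uk}{U_q\mathfrak{k}}
\newcommand{\KR}{K_{\mathbb R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}

\title{\huge\bf A QUANTUM HELGASON THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

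\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Foreword}

On a Riemannian symmetric space of noncompact type, every joint eigenfunction of the invariant differential operators is the Poisson integral of a hyperfunction on the Furstenberg boundary. Helgason conjectured this and settled the $K$-finite case \cite{H1}; the full conjecture was proved in \cite{KKMOOT}. Here we prove its counterpart for quantum bounded symmetric domains. The proof covers all irreducible domains, including the two exceptional ones, and all $q\in(0,1)$.

For a domain of rank $r$ with root multiplicities $a$, $b$, the spectral parameter is a point $x\in(\C^\times)^r$. We show that the Poisson transform is a bijection onto the joint eigenspace if and only if
\begin{equation}\label{e}
\mathbf e(x)=\prod_{i=1}^r(Q^{(1+b)/2}x_i;Q)_\infty
\prod_{i<j}(Q^{a/2}x_i/x_j;Q)_\infty\,(Q^{a/2}x_ix_j;Q)_\infty
\end{equation}
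is non-zero. Here $Q$ is $q^2$ or $q^4$, and $(y;Q)_\infty=\prod_{k\ge0}(1-Q^ky)$. Every joint eigenvalue comes from such an $x$ (Theorem \ref{main}). We also obtain the Harish-Chandra isomorphism and the Kostant--Rallis theorem (Theorem \ref{HC}), a product formula for all the Kostant determinants (Theorem \ref{det}), the irreducibility criterion for the spherical principal series (Theorem \ref{irr}), and a Paley--Wiener theorem (Theorem \ref{PW}).

The function spaces we use are those of Vaksman \cite{V1,V2}. Poisson integrals in the quantum disc were studied by Shklyarov, Sinel'shchikov and Vaksman \cite{SSV}. For quantum matrix balls there are results on the degenerate principal series \cite{Ber}, on the radial Plancherel formula \cite{BK}, and a necessary condition for a function to be a Poisson integral over the Shilov boundary \cite{BS}. The closest work is that of Bershtein, Stolin and Vaksman \cite{BSV}, who constructed the non-degenerate spherical principal series for all domains. To our knowledge, its cyclicity and irreducibility have remained undetermined in higher rank. The classical reduction to rank one is not directly available, because the real parabolic subalgebras do not correspond to Hopf subalgebras of $\Ug$. For the different quantization of symmetric pairs by coideal subalgebras, a Harish-Chandra isomorphism is due to Letzter \cite{Let}.

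Several ideas are borrowed. Localization at invariant vectors and continuity in $q$ come from \cite{BSV}, and interpolation by Laurent polynomials from \cite{V2}. Separation of variables by means of canonical bases follows Baumann's proof \cite{Bau} of a theorem of Joseph and Letzter. Computing a determinant from its visible zeros and its degree is a familiar method, used for quantum groups in \cite{JL}. The passage from determinants to the Poisson transform and to the Paley--Wiener theorem follows Helgason \cite{H2}. As in Kato's $p$-adic theorem \cite{Kato}, the boundary values turn out to be arbitrary linear functionals.

\section{Preliminaries}

We keep the conventions of \cite{V2}. Thus $(\mathfrak g,\mathfrak k)$ is the Hermitian symmetric pair attached to a simple root $\alpha_{l_0}$, and the element $H_{\mathbb S}$ acts on $\mathfrak p^-,\mathfrak k,\mathfrak p^+$ by $-2,0,2$. The index $l_1$ is defined by $\overline\omega_{l_1}=-w_0\overline\omega_{l_0}$. In $\Ug$ one has
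$$
\Delta E_j=E_j\otimes1+K_j\otimes E_j,\qquad \Delta F_j=F_j\otimes K_j^{-1}+1\otimes F_j .
$$
The subalgebra $\Uk$ is generated by all $K_j^{\pm1}$ and by $E_j,F_j$ with $j\ne l_0$. We abbreviate
$$
E=E_{l_0},\quad F=F_{l_0},\quad K=K_{l_0},\quad q_0=q_{l_0},\quad Q=q_0^2 .
$$
Let $U^{(n)}$ be the span of the words in the generators which contain at most $n$ letters $E$, $F$.

All modules are weight modules. Finite dimensional modules over $\Ug$ and $\Uk$ are semisimple and have the classical characters, so branching multiplicities do not depend on $q$. If $V$ is a locally finite $\Uk$-module, $V^\tau$ is its space of highest vectors of weight $\tau$, and $\pr_\tau:V\to V^\tau$ is the projection along the other weights and the other isotypic components. The full linear dual of $V$ is denoted by $V'$.

\subsection{Finite functions and distributions}

Put $\cA=\C[\mathfrak p^-]_q$ and $\cB=\C[\mathfrak p^+]_q=\cA^*$, where $*$ is the involution of $\mathrm{Pol}(\mathfrak p^-)_q$. Their homogeneous components are $\cA_i$ and $\cB_i=\cA_i^*$. We use the following facts from \cite[Sections 1.1, 2.4, 2.6]{V2}. The algebra $\cA$ has no zero divisors. As a $\Uk$-module algebra it is generated by the element $z=z_{\rm low}\in\cA_1$ of weight $\alpha_{l_0}$, and $F_jz=\delta_{jl_0}q_0^{1/2}$. Since $\cA$ is the graded dual of a generalized Verma module, an element of positive degree annihilated by all $F_j$ is zero.

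The space of finite functions on the quantum domain is
$$
D=D(\mathbb D)_q=\cA f_0\cB\cong\cA\otimes\cB ,
$$
where $f_0=f_0^*$ is the projection onto the vacuum vector of the Fock representation \cite[Section 3.4]{V1}. The action of $\Ug$ on $D$ is compatible with products and with the involution. The element $f_0$ is $\Uk$-invariant, and $Ef_0=c\,zf_0$ with $c=-q_0^{1/2}/(1-Q)$. By \cite[Section 3.4.5]{V1},
\begin{equation}\label{ind}
\Ug\otimes_{\Uk}\C\;\cong\;D,\qquad \xi\otimes1\mapsto\xi f_0 .
\end{equation}
The dual $D'$ is the space of distributions. It plays the role of the space of all functions on the domain. The algebra of {\it invariant operators} is
$$
\cT=\operatorname{End}_{\Ug}D ;
$$
it acts on $D'$ by transposition. For $q=1$ the endomorphism algebra of the left hand side of \eqref{ind} is the algebra of invariant differential operators. By \eqref{ind}, the map $T\mapsto Tf_0$ is a bijection of $\cT$ onto the $\Uk$-invariants of $D$.

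Filter $D$ by $D^{(n)}=\bigoplus_{i+j\le n}\cA_if_0\cB_j$. We regard $\gr D=\cA\otimes\cB$ as a left $\cA$-module and a right $\cB$-module.

\begin{lemma}\label{symb}
The operators of degree one induced by $E$ and $F$ on $\gr D$ are non-zero multiples of the left multiplication by $z$ and the right multiplication by $z^*$. The algebra generated by them and $\Uk$ contains all left multiplications by $\cA$ and all right multiplications by $\cB$. Moreover, $D^{(n)}=U^{(n)}f_0$.
\end{lemma}

{\bf Proof.} For $\varphi\in\cA$ set $Y\varphi=z\varphi-K(\varphi)z$. The Leibniz rule gives $[F_j,Y]=\delta_{jl_0}q_0^{1/2}(K^{-1}-K)$, so $E-cY$ commutes with all $F_j$. Since $E-cY$ raises the degree, induction on the height of the weight of $\varphi$ shows that $(E-cY)\varphi=0$. Therefore
$$
E(\varphi f_0\varphi')=c\,z\varphi f_0\varphi'+K(\varphi)f_0E(\varphi'),\qquad\varphi\in\cA,\ \varphi'\in\cB .
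$$
The last term has lower degree. This proves the claim for $E$, and the involution gives it for $F$.

Let $L_\varphi$, $R_{\varphi'}$ denote the multiplications. For $\xi\in\Uk$ one has
$$
L_{\xi z}=\sum\xi_{(1)}L_zS(\xi_{(2)}),\qquad R_{\xi z^*}=\sum\xi_{(2)}R_{z^*}S^{-1}(\xi_{(1)}),
$$
which proves the second claim. The third follows by induction on $n$. \hfill$\square$

\subsection{The classical Kostant determinants}\label{classical}

In this section $q=1$. Let $\gamma_1,\dots,\gamma_r$ be the Harish-Chandra strongly orthogonal noncompact roots, chosen in decreasing order starting from the highest root. They are long. Let $G_{\mathbb R}=\KR AN$ be the real form of the simply connected group $G$, and $M$ the centralizer of $A$ in $\KR$. The Cayley transform identifies the real span of the $\gamma_i$ with $\mathfrak a^*$. We recall the standard structure theory \cite{Moore,H2}.

The positive restricted roots are $\gamma_i$, $(\gamma_i\pm\gamma_j)/2$ for $i<j$, and $\gamma_i/2$, with multiplicities $1$, $a$, $2b$. The simple ones are $\beta_i=(\gamma_i-\gamma_{i+1})/2$ for $i<r$, and $\beta_r$, which is $\gamma_r/2$ if $b>0$ and $\gamma_r$ if $b=0$. Each simple root of $\mathfrak g$ projects to zero or to some $\beta_i$. The half sum of the positive roots of $\mathfrak g$ is
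$$
\rho=\rho_0+\sum_{i=1}^r\rho_i\gamma_i,\qquad \rho_i=\frac{1+b+a(r-i)}2,
$$
with $\rho_0$ orthogonal to all $\gamma_i$. The restricted Weyl group $W$ consists of all signed permutations of the $\gamma_i$. Each of them is induced by an element of the Weyl group of $\mathfrak g$ which fixes $\rho_0$. If $r=1$, everything below that involves $a$ or the numbers $A_k$ is to be omitted.

For $s\in\C^r$ put $\gamma(s)=\sum s_i\gamma_i$. By a partition we mean a partition with at most $r$ parts. The weights $\mu_i=\gamma_1+\dots+\gamma_i$ are dominant, $\mu_r=\overline\omega_{l_0}+\overline\omega_{l_1}$, and
\begin{equation}\label{split}
\text{each simple root of $\mathfrak g$ is non-orthogonal to at most one }\mu_i .
\end{equation}
The weights $\gamma(m)$, with $m$ a partition, are the highest weights of the simple finite dimensional $\mathfrak g$-modules with a non-zero $\mathfrak k$-invariant vector (Cartan--Helgason). They are also the highest weights of the simple $\mathfrak k$-submodules of $S(\mathfrak p^+)$, each occurring once (Hua--Schmid). The last statement holds for the $\Uk$-module $\cA$ as well.

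Let $d=d(\tau)$ be the multiplicity in $C(\KR/M)$ of the simple $\KR$-module with highest weight $\tau$. For a simple restricted root $\beta$, let $M_\beta$ be the centralizer of $\ker\beta$ in $\KR$. The rank one subalgebra attached to $\beta_i$, $i<r$, is $\mathfrak{so}_{a+1,1}$, and $M_{\beta_i}/M$ is the sphere $S^a$. The one attached to $\beta_r$ is $\mathfrak{su}_{b+1,1}$, and $M_{\beta_r}/M$ is the sphere $\{\zeta\in\C^{b+1}:|\zeta|=1\}$.

Given an $M_\beta$-invariant space $\cV$ of functions on $M_\beta/M$, consider the functions on $\KR/M$ all of whose left translates restrict to elements of $\cV$. Write the multiplicity of $\tau$ in this induced module as $d-\delta(\tau,\cV)$. For $k\in\Z_+$ let $\cV_k$ be the polynomials of degree at most $k$ on $M_{\beta_1}/M=S^a$. Let $\cV_k^+$ and $\cV_k^-$ be the polynomials in $\zeta,\bar\zeta$ on $M_{\beta_r}/M$ of degree at most $k$ in $\zeta$ and in $\bar\zeta$, respectively. Set
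$$
A_k=\delta(\tau,\cV_k),\qquad B_k^\pm=\delta(\tau,\cV_k^\pm),\qquad B_k=B_k^++B_k^- .
$$
For fixed $\tau$ these numbers vanish when $k$ is large. For fixed $k$ each of them is positive for some $\tau$, by Frobenius reciprocity.

By the Kostant--Rallis theorem \cite{KR}, $S(\mathfrak p^+\oplus\mathfrak p^-)$ is the tensor product of its invariants and the harmonic polynomials, and $\tau$ occurs in the latter exactly $d$ times. Let $d_1,\dots,d_d$ be the degrees in which it occurs.

The spherical principal series with parameter $s\in\C^r$ consists of the $\KR$-finite functions on $G_{\mathbb R}/MN$ which transform under right translations by $A$ with the character $\gamma(s)$. We identify them with functions on $\KR/M$. Take a homogeneous basis of the harmonic highest vectors of weight $\tau$, symmetrize it into $U\mathfrak g$, and apply it to the function $1$. The coordinates of the resulting vectors form a $d\times d$ matrix $P^{\rm cl}_\tau(s)$. The next statement is Kostant's product formula with the rank one factors written out, see \cite{Ko1} and \cite[Chapter III, \S\S4, 11]{H2}.

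\begin{proposition}\label{Kostant}
Put $\lambda_i=s_i+\rho_i$. Up to a non-zero constant, $\det P_\tau^{\rm cl}(s)$ equals
\begin{equation}\label{cldet}
\prod_{k\ge0}\Bigl[\prod_{i<j}\Bigl(\frac a2+k-\lambda_i+\lambda_j\Bigr)\Bigl(\frac a2+k-\lambda_i-\lambda_j\Bigr)\Bigr]^{A_k}
\Bigl[\prod_i(\rho_r+k-\lambda_i)\Bigr]^{B_k}.
\end{equation}
Its degree is the sum of the $d_j$, that is,
\begin{equation}\label{degree}
d_1+\dots+d_d=r(r-1)\sum_kA_k+r\sum_kB_k .
\end{equation}
\end{proposition}

The two summands of $B_k$ can produce a double zero where the rank of the matrix drops only by one. To detect such zeros we split $\mu_r$ in two. Let
$$
J=\{1,\dots,r-1,+,-\},\qquad \mu_+=\overline\omega_{l_0},\qquad\mu_-=\overline\omega_{l_1},
$$
and let $\epsilon_i$, $i\in J$, be the standard basis of $\Z^J$. For $n\in\Z^J$ put $\mu(n)=\sum n_i\mu_i$ and $\chi(n)=(n_+-n_-)\overline\omega_{l_0}$. For $m\in\Z^r$ put
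$$
n(m)=(m_1-m_2,\dots,m_{r-1}-m_r,m_r,m_r),
$$
so that $\mu(n(m))=\gamma(m)$. Choose non-zero vectors $\psi_i\in L(\mu_i)$, $i\in J$, as follows: $\psi_+$ is a highest vector, $\psi_-$ is a lowest vector, and the others are $\mathfrak k$-invariant. For $n\in\Z_+^J$ the Cartan product $\psi^n=\prod\psi_i^{n_i}\in L(\mu(n))$ spans a $\mathfrak k$-module of weight $\chi(n)$.

The following estimates are instances of Kostant's branching law \cite{Ko2}. We include a proof.

\begin{lemma}\label{branch}
Let $n\in\Z_+^J$, and let $d(\tau,n)$ be the multiplicity of the $\mathfrak k$-type $\tau+\chi(n)$ in $L(\mu(n))$.

1. $d(\tau,n)\le d$, with equality when all $n_i$ are large.

2. $d(\tau,n)\le d-B^+_{n_+}$ and $d(\tau,n)\le d-B^-_{n_-}$. If $r>1$ and $n_+=n_-$, then $d(\tau,n)\le d-A_{n_1}$.

3. For $i<r$, each of $\mathfrak p^+$, $\mathfrak p^-$ occurs in $L(2\mu_i)$ at most once.
\end{lemma}

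{\bf Proof.} The $N$-fixed vectors of $L(\mu(n))'$ form a simple $M$-module, which generates $L(\mu(n))'$ under $\KR$ by the Iwasawa decomposition. Hence $\psi^n$ does not vanish on it, and so it is a line $\C v$. Sending $w\in L(\mu(n))$ to the function $g\mapsto\langle w,gv\rangle/\langle\psi^n,gv\rangle$, we embed $L(\mu(n))$, twisted by $-\chi(n)$, into $C(\KR/M)$. The image $\cL(n)$ contains $1$, and $\cL(n+n')=\cL(n)\cL(n')$. For a partition $m$, the space $\cL(n(m))$ is the submodule generated by $1$ in the principal series with $s=m$. Since \eqref{cldet} is non-zero when the entries of $n(m)$ are large, the first claim follows.

The restriction of $\cL(n)$ to $M_\beta/M$ is determined by the simple module which $v$ generates under the rank one subalgebra of $\beta$. For the weight $\mu_i$, $1\le i\le r$, and $\beta=\beta_j$, $j\ne i$, this module is trivial, and the restrictions are constants. For $j=i<r$ it is the vector representation of $\mathfrak{so}_{a+1,1}$, and the restrictions are affine functions on $S^a$. For $\mu_\pm$ and $\beta_r$ we get the vector representation of $\mathfrak{su}_{b+1,1}$ and its dual. After interchanging $\zeta$ and $\bar\zeta$ if necessary, the restrictions are affine functions of $\zeta$ for $\mu_+$ and of $\bar\zeta$ for $\mu_-$. Taking products gives the second claim.

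Finally, the functions in $\cL(2\epsilon_i)$ are right invariant under all $M_{\beta_j}$, $j\ne i$. The elements $\exp(\pi\sqrt{-1}\,\gamma_j^\vee)$ of $M$ show that $M$ has no invariants in the root spaces of $(\pm\gamma_j\pm\gamma_k)/2$, $j\ne k$, and $\pm\gamma_j/2$. Hence the projections $\mathfrak a_\C\to(\mathfrak p^\pm)^M$ are bijective. The vectors of $\mathfrak a_\C$ fixed by all simple reflections but one form a line. Frobenius reciprocity now gives the third claim. \hfill$\square$

\subsection{The simplest example}

Let $\mathfrak g=\mathfrak{sl}_2$ and $q\in(0,1)$. Then $\psi_+$, $\psi_-$ are the generators of the quantum plane, and the canonical embedding of \cite{V2} sends $z$ to $\zeta=\psi_-^{-1}\psi_+$. Inverting $\psi_+$ as well, we get the algebra $\C[\zeta^{\pm1}]$ of functions on the circle. With $x=Q^{-m-1/2}$, the action on $\C[\zeta^{\pm1}](\psi_+\psi_-)^m$ reads
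$$
\pi_x(E)\zeta^k=-q^{1/2}\,\frac{1-Q^{k+1/2}x}{1-Q}\,\zeta^{k+1},\qquad
\pi_x(FK)\zeta^k=q^{5/2}\,\frac{1-Q^{k-1/2}x^{-1}}{1-Q}\,\zeta^{k-1}.
$$
These formulas make sense for every $x\ne0$, and the vector $1$ is cyclic exactly when $(Q^{1/2}x;Q)_\infty\ne0$. This is \eqref{e} for the disc, cf.\ \cite{SSV}.

\section{The Poisson transform}

\subsection{Introduction}

The quantum Furstenberg boundary is described by the algebra $I=\C[\Omega]_q$ of \cite{BSV}, a $q$-analog of the algebra of $\KR$-finite functions on $\KR/M$. In section \ref{series} we show that the spherical principal series in $I$ is a family of representations $\pi_x$ whose operators are Laurent polynomials in $x\in(\C^\times)^r$. The action of $\Uk$ does not depend on $x$, and $\dim I^\tau=d(\tau)$. In particular, the only $\Uk$-invariants in $I$ are the constants.

By \eqref{ind} there is a morphism of $\Ug$-modules
$$
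\cF:D\to I[x_1^{\pm1},\dots,x_r^{\pm1}],\qquad \xi f_0\mapsto\pi_x(\xi)1,
$$
which we call the Fourier transform. Its value at a point $x$ is denoted by $\cF_x$. For $T\in\cT$ the element $\widehat T=\cF(Tf_0)$ is a scalar Laurent polynomial, and $\cF(Tf)=\widehat T\,\cF f$. Hence $T\mapsto\widehat T$ is a homomorphism of algebras. Consider the joint eigenspace
$$
\cE_x=\{\phi\in D'\,|\ \phi\circ T=\widehat T(x)\phi\ \text{ for all }T\in\cT\}
$$
and the {\it Poisson transform}
$$
\cP_x:I'\to\cE_x,\qquad \cP_x\eta=\eta\circ\cF_x .
$$
It is a morphism of $\Ug$-modules. Its classical counterpart takes a functional $\eta$ on the boundary to the function $g\mapsto\eta(\pi(g)1)$, that is, to the Poisson integral of $\eta$. The group $W$ acts on $(\C^\times)^r$ by permuting and inverting the coordinates.

\begin{theorem}\label{main}
1. Every non-zero joint eigenfunction of $\cT$ in $D'$ belongs to some $\cE_x$, and $x$ is unique up to the action of $W$.

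2. The following are equivalent: $\cP_x$ is injective; $\cP_x$ maps $I'$ onto $\cE_x$; $\mathbf e(x)\ne0$.

3. Every $W$-orbit contains a point with $\mathbf e(x)\ne0$. Thus every joint eigenfunction is a Poisson transform.
\end{theorem}

The proof is completed in section \ref{conseq}.

\subsection{\boldmath The algebra $\C[\Omega]_q$ and the principal series}\label{series}

We repeat the construction of \cite{BSV} with $r+1$ parameters in place of $r$. Equip
$$
\cC=\bigoplus_{n\in\Z_+^J}\cC_n,\qquad\cC_n=L(\mu(n)),
$$
with the Cartan multiplication. This is a $\Ug$-module algebra without zero divisors \cite[Proposition 1]{BSV}. Choose $\psi_i\in\cC_{\epsilon_i}$ as in section \ref{classical}. The vectors $\psi_-$, $\psi_+$ transform under $\Ug$ like the elements $t$, $t^\star$ of \cite{V2}.

By Lemma \ref{branch} with $\tau=0$, the $\psi_i$ commute up to non-zero scalars. We twist the multiplication by a bicharacter of $\Z^J$ so that they commute. This preserves the module algebra property and does not affect products in which one factor has degree zero.

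\begin{lemma}
The monomials $\psi^n$ form an Ore set, and the action of $\Ug$ extends to make the localization a module algebra. Its degree zero part $I=\bigcup_n\cC_n\psi^{-n}$ satisfies $\dim I^\tau=d(\tau)$.
\end{lemma}

{\bf Proof.} Left and right multiplications by $\psi_i$ map the isotypic component of type $\tau+\chi(n)$ in $\cC_n$ injectively to that of type $\tau+\chi(n+\epsilon_i)$ in $\cC_{n+\epsilon_i}$. By Lemma \ref{branch} they are bijective when all $n_j$ are large. This gives both Ore conditions and the multiplicities.

The $\psi_i$ are weight vectors, so the automorphisms $K_j$ and the skew derivations $E_j,F_j$ extend uniquely to the localization. The defining relations of $\Ug$ act by skew derivations (see \cite[Chapter 4]{Jant}) which vanish on $\cC$. Hence they vanish on the localization. \hfill$\square$

\medskip

In the union defining $I$ one may take $n_+=n_-$, and $\psi_+\psi_-$ is an invariant vector of $L(\mu_r)$. So $I$ is the algebra $\C[\Omega]_q$ of \cite{BSV}. For $n\in\Z^J$ define a representation in $I$ by
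$$
\pi^n(\xi)f=\xi(f\psi^n)\psi^{-n}.
$$
The generators with $j\ne l_0$ act independently of $n$, and $\pi^n(K)=q_0^{n_+-n_-}K$. Both elements $X=E$ and $X=FK$ satisfy $\Delta X=X\otimes1+K\otimes X$. Therefore
$$
\pi^n(X)f=Xf+K(f)\,e_X(n),\qquad e_X(n)=X(\psi^n)\psi^{-n}.
$$

\begin{proposition}\label{Laurent}
Put $u_i=Q^{-n_i}$. Then $e_E(n)$ is a polynomial of degree at most one in each $u_i$ and does not depend on $u_+$. Likewise, $e_{FK}(n)$ is a polynomial of degree at most one in each $u_i^{-1}$ and does not depend on $u_-$.
\end{proposition}

{\bf Proof.} Let $\varepsilon=1$ for $X=E$ and $\varepsilon=-1$ for $X=FK$. Fix $\psi=\psi_i$ with $X\psi\ne0$, and let $K\psi=q_0^\kappa\psi$. The root $\alpha_{l_0}$ is conjugate to $\gamma_1$, so the weights $\omega$ of $L(\mu_i)$ satisfy $|\langle\omega,\alpha_{l_0}^\vee\rangle|\le\langle\mu_i,\gamma_1^\vee\rangle\le2$. As $|\kappa|\le1$, we get $X^2\psi=0$.

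Next, $\psi\cdot X\psi=c'\,X\psi\cdot\psi$ for some scalar $c'$. For $i\ne\pm$ both products are extreme vectors of the same weight in the isotypic component of type $\mathfrak p^+$ or $\mathfrak p^-$ of $L(2\mu_i)$, and Lemma \ref{branch} applies. For $i=\pm$ both lie in the one dimensional weight space of weight $\pm(2\overline\omega_{l_0}-\alpha_{l_0})$. Applying $X$ to this relation gives $(X\psi)^2=c'q_0^{\kappa+2\varepsilon}(X\psi)^2$. Hence $c'=q_0^{-\kappa-2\varepsilon}$.

Put $\sigma^n(f)=q_0^{n_+-n_-}\psi^nf\psi^{-n}$. We have shown that $\sigma^{\epsilon_i}e_X(\epsilon_i)=Q^{-\varepsilon}e_X(\epsilon_i)$, and this also holds if $X\psi_i=0$. The Leibniz rule gives $e_X(n+n')=e_X(n)+\sigma^ne_X(n')$. Consequently
$$
e_X(n+k\epsilon_i)=e_X(n)+\frac{1-Q^{-\varepsilon k}}{1-Q^{-\varepsilon}}\,\sigma^ne_X(\epsilon_i),\qquad k\in\Z .
$$
Thus $e_X$ is affine in each $u_i^\varepsilon$ separately, and so coincides with the multi-affine polynomial interpolating it on $\{0,1\}^J$. The two independence claims follow from $E\psi_+=F\psi_-=0$. \hfill$\square$

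\medskip

Now let $K$ act independently of the parameters, and substitute
\begin{equation}\label{subst}
u_i=Q^{a/2}x_i/x_{i+1}\quad(i<r),\qquad u_+=u_-=Q^{\rho_r}x_r .
\end{equation}
Denote the resulting operators by $\pi_x$. For $s\in\C^r$ let $x(s)$ be the point with coordinates $Q^{-s_i-\rho_i}$. Then $\pi_{x(m)}=\pi^{n(m)}$ for $m\in\Z^r$. These points are Zariski dense, so $\pi_x$ is a representation of $\Ug$ for every $x$. The family $\pi_{x(s)}$ is the non-degenerate spherical principal series of \cite{BSV}.

\subsection{Symbols of invariant operators}

Let $\cA[m]\subset\cA_{|m|}$ be the simple $\Uk$-submodule with highest weight $\gamma(m)$. Let $p_i\in\cA_i$ be a highest vector of weight $\mu_i$, $1\le i\le r$. The $p_i$ commute up to non-zero scalars, since $\cA$ is a multiplicity free domain. Write $p^k=p_1^{k_1}\cdots p_r^{k_r}$.

\begin{lemma}\label{free}
There is a set $\mathcal S\ni1$ of weight vectors such that the products $\varphi\,p^k$, with $\varphi\in\mathcal S$ and $k\in\Z_+^r$, form a basis of $\cA$.
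\end{lemma}

{\bf Proof.} Let $U_{\mathfrak k}^+$ be the algebra generated by $E_j$, $j\ne l_0$. To $\varphi\in\cA[m]$ attach the functional $\iota_m(\varphi)$ on $U_{\mathfrak k}^+$ whose value at $\xi$ is the coefficient of the highest vector in $\xi\varphi$. By the standard presentation of a simple finite dimensional module, $\iota_m$ identifies $\cA[m]$ with the annihilator of
$$
\sum_{j\ne l_0}E_j^{\langle\gamma(m),\alpha_j^\vee\rangle+1}\,U_{\mathfrak k}^+ .
$$
Every right ideal $E_j^NU_{\mathfrak k}^+$ is spanned by a part of the canonical basis, specialized at $q$ \cite[Sections 14.3, 14.4]{Lus}. So the image of $\iota_m$ is spanned by a part of the dual basis. A given dual basis vector belongs to it if and only if the numbers $\langle\gamma(m),\alpha_j^\vee\rangle$ satisfy certain lower bounds. By \eqref{split}, the set of such $m$ is either empty or a translate $m^0+\{\text{partitions}\}$. Let $\mathcal S$ consist of the preimages of the dual basis vectors in the corresponding spaces $\cA[m^0]$.

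For $\varphi\in\cA[m]$, the product $\varphi p_i$ is the sum of a vector $\bar\varphi\in\cA[m+(1^i)]$ and of components of the same degree with smaller highest weights. Since $\xi(\varphi p_i)=(\xi\varphi)p_i$ for $\xi\in U_{\mathfrak k}^+$, and products of highest vectors are non-zero, $\iota_{m+(1^i)}(\bar\varphi)$ is a non-zero multiple of $\iota_m(\varphi)$. Thus the products $\varphi p^k$ are related by an invertible triangular matrix to the basis of $\cA$ formed by all preimages of dual basis vectors. \hfill$\square$

\medskip

The space $\cA[m]f_0\cA[m']^*$ contains a one dimensional space of invariants if $m=m'$, and none otherwise. Put
$$
\cT_e=\{T\in\cT\,|\ Tf_0\in D^{(2e)}\}.
$$
Its dimension $N(e)$ is the number of partitions with $|m|\le e$, so $N(e)\sim\mathrm{const}\cdot e^r$. Let $T_i\in\cT_i$ send $f_0$ to a non-zero invariant of $\cA[(1^i)]f_0\cA[(1^i)]^*$. Write $T^k=T_1^{k_1}\cdots T_r^{k_r}$.

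By Lemma \ref{symb}, an operator $T\in\cT_e$ maps $D^{(n)}$ to $D^{(n+2e)}$. So $\cT$ is a filtered algebra, and $\gr\cT$ acts on $\gr D$.

\begin{proposition}\label{grT}
1. The algebra $\cT$ has no zero divisors, and the monomials $T^k$ with $\sum ik_i\le e$ form a basis of $\cT_e$.

2. There is a set of homogeneous elements $g\in\gr D$ such that the vectors $(\gr T^k)g$, $k\in\Z_+^r$, form a basis of $\gr D$.
\end{proposition}

{\bf Proof.} The operator $\gr T$ commutes with $\Uk$ and with the operators induced by $E$, $F$. By Lemma \ref{symb} it is a bimodule map. If $\theta=\sum\theta'\otimes\theta''$ is the top degree part of $Tf_0$, we therefore have
$$
(\gr T)(\varphi\otimes\varphi')=\sum\varphi\theta'\otimes\theta''\varphi' .
$$

Fix a translation invariant total order on the weight lattice in which positive roots are positive. The leading part of a homogeneous element of $\cA\otimes\cB$ will mean its component with the largest weight of the first factor. The leading part of a non-zero homogeneous invariant is a non-zero multiple of some $p^k\otimes(p^k)^*$. Since $\cA$ and $\cB$ are domains, leading parts multiply under the above formula. Hence $\cT$ is a domain.

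Take for $g$ the elements
$$
\varphi_1p^{k'}\otimes(\varphi_2p^{k''})^*,\qquad\varphi_1,\varphi_2\in\mathcal S,\quad\min(k'_i,k''_i)=0\ \text{ for all }i .
$$
The leading part of $(\gr T^k)g$ is a non-zero multiple of $\varphi_1p^{k'+k}\otimes(\varphi_2p^{k''+k})^*$. By Lemma \ref{free} these vectors run exactly once over a basis of $\cA\otimes\cB$. This proves the second claim. Taking $g=1\otimes1$ shows that the $T^k$ are linearly independent, and $N(e)$ of them satisfy $\sum ik_i\le e$. \hfill$\square$

\subsection{The Harish-Chandra isomorphism}

Let $\Lambda=\C[x_1^{\pm1},\dots,x_r^{\pm1}]^W$. It is the algebra of symmetric polynomials in the variables $x_i+x_i^{-1}$. We write $\deg$ for the degree in these variables, and $\Lambda_e$ for the elements of degree at most $e$. Equivalently, all monomials $x^\nu$ of such an element satisfy $\sum|\nu_i|\le e$. Note that $\dim\Lambda_e=N(e)$.

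\begin{theorem}\label{HC}
1. The map $T\mapsto\widehat T$ is an isomorphism of $\cT$ onto $\Lambda$ which takes $\cT_e$ onto $\Lambda_e$.

2. The $\cT$-module $D^\tau$ has a basis $h_1,\dots,h_d$ with $h_j\in D^{(d_j)}$, whose top degree parts have degrees $d_j$ and form a basis of $\gr D^\tau$ over $\gr\cT$. Here $d$ and $d_j$ are the classical numbers of section \ref{classical}.
\end{theorem}

{\bf Proof.} For a finite dimensional module $V$, let $\operatorname{dep}V$ be half the difference between the extreme eigenvalues of $H_{\mathbb S}$ in $V$. Drinfeld's construction \cite{Dr}, a quantum trace of $R_{21}R$, gives a central element $C_V$ of $\Ug$, with Cartan part extended by the weight lattice, which acts on $L(\mu)$ by
$$
\sum_\omega\dim V_\omega\;q^{-2(\mu+\rho,\omega)} .
$$
Only those terms of the two R-matrices contribute whose weights are differences of weights of $V$. Hence $C_V$ defines an element of $\cT_{\operatorname{dep}V}$. For a partition $m$, the image of $\cF_{x(m)}$ is isomorphic to $L(\gamma(m))$. Evaluating at these points, we find
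$$
\widehat C_V(x)=\operatorname{tr}_V\mathbf h(x),\qquad \mathbf h(x)=q^{-2\rho_0}\prod_i\gamma_i^\vee(x_i).
$$
Here $\mathbf h(x)$ lies in the maximal torus of $G$, and the trace is the classical character.

Let $Z_e$ be the span of the $\widehat C_V$ with $\operatorname{dep}V\le e$, and $Z=\bigcup Z_e$. Then $Z_eZ_{e'}\subset Z_{e+e'}$. Also $Z\subset\Lambda$, because $W$ is induced by elements fixing $\rho_0$. We compare the three graded algebras
$$
\widetilde Z=\bigoplus_eZ_et^e,\qquad\widetilde\cT=\bigoplus_e\widehat{\cT_e}\,t^e,\qquad\widetilde\Lambda=\bigoplus_e\Lambda_et^e ,
$$
where $t$ is a new variable. So far we know that $t\in\widetilde Z\subset\widetilde\cT$.

Firstly, every element of $\widetilde\Lambda$ is integral over $\widetilde Z$. Indeed, $x_i^{\pm2}$ is an eigenvalue of $\mathbf h(x)$ in $\mathfrak g$, and the $j$-th coefficient of the characteristic polynomial lies in $Z_{2j}$, since $\operatorname{dep}\bigwedge^j\mathfrak g\le2j$. Thus all $x_i^{\pm1}t$ are integral over $\widetilde Z$, and $\widetilde\Lambda\subset\C[t,x_1^{\pm1}t,\dots,x_r^{\pm1}t]$.

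Secondly, $Z$ and $\Lambda$ have the same field of fractions. It suffices to show that, for generic $x$, an equality $\mathbf h(x')=w\mathbf h(x)$ with $w$ in the Weyl group of $\mathfrak g$ implies $x'\in Wx$. The roots of $\mathfrak g$ in the span of the $\gamma_i$ are the $\pm\gamma_i$ and, possibly, short roots $(\pm\gamma_i\pm\gamma_j)/2$. They form a Levi subsystem with coroot lattice $\bigoplus\Z\gamma_i^\vee$. This lattice is therefore a direct summand of the coroot lattice of $\mathfrak g$, and $\mathbf h$ is injective. Since $x$ is generic, $w$ preserves the image of $\mathbf h$. So it preserves the span of the $\gamma_i$ and permutes the long roots $\pm\gamma_i$. Taking absolute values in $\mathbf h(x')=w\mathbf h(x)$ and projecting onto the orthogonal complement of this span, we get $w\rho_0=\rho_0$. Hence $x'\in Wx$.

Thirdly, $T\mapsto\widehat T$ is injective. The image contains $Z$, which has transcendence degree $r$, so $\dim\widehat{\cT_e}\ge c_1e^r$ with $c_1>0$. If a non-zero $T\in\cT_k$ were in the kernel, then so would be $T\cT_{e-k}$. Proposition \ref{grT} would give $\dim\widehat{\cT_e}\le N(e)-N(e-k)=o(e^r)$, a contradiction.

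In particular, $\cT$ is commutative. By Proposition \ref{grT}, $\widetilde\cT$ is a polynomial algebra in $t$ and $\widehat T_it^i$, so it is integrally closed. The elements of $\widetilde\Lambda$ lie in its field of fractions and are integral over it. Hence $\Lambda_e\subset\widehat{\cT_e}$. Both spaces have dimension $N(e)$, which proves the first claim.

Proposition \ref{grT} now says that $\gr D$ is a free module over the polynomial algebra $\gr\cT$. Choose a graded $\Uk$-invariant complement $H$ to $\sum_i(\gr T_i)\gr D$. Then $\gr D\cong\gr\cT\otimes H$. The graded characters of $\gr D$ and of its invariants are the classical ones. So $H$ has the graded character of the harmonic polynomials, and a homogeneous basis of $H^\tau$, viewed in $D$, has the required properties. \hfill$\square$

\subsection{A Gram determinant}

Fix $\tau$ with $d>0$, a basis $h_j$ as in Theorem \ref{HC}, and a basis $g_1,\dots,g_d$ of $I^\tau$. The {\it quantum Kostant matrix} $P_\tau(x)$ is defined by
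$$
\cF h_j=\sum_kP_\tau(x)_{kj}\,g_k .
$$
Put
$$
\Pi_\tau(x)=\prod_{k\ge0}\Bigl[\prod_{i<j}(1-Q^{a/2+k}x_i/x_j)(1-Q^{a/2+k}x_ix_j)\Bigr]^{A_k}
\Bigl[\prod_i(1-Q^{\rho_r+k}x_i)\Bigr]^{B_k}.
$$
Write $x^{-1}=(x_1^{-1},\dots,x_r^{-1})$. The binomials displayed in $\Pi_\tau(x)$ and $\Pi_\tau(x^{-1})$ are irreducible and pairwise non-associate in the ring of Laurent polynomials. Finite dimensional modules reveal those of them which correspond to simple restricted roots.

\begin{lemma}\label{zeros}
For every $k\in\Z_+$, the determinant of $P_\tau(x)$ is divisible by $(1-Q^{\rho_r+k}x_r)^{B_k}$ and, if $r>1$, by $(1-Q^{a/2+k}x_1/x_2)^{A_k}$.
\end{lemma}

{\bf Proof.} Write $h_j=\xi_jf_0$, where $\xi_j$ is a combination of words in $E$, $FK$ and $E_i,F_i$, $i\ne l_0$. By Proposition \ref{Laurent}, the coordinates of the vectors $\pr_\tau\pi^n(\xi_j)1$ form a matrix $\widetilde P(u)$ of Laurent polynomials in the $r+1$ variables $u_i$. The substitution \eqref{subst} turns it into $P_\tau(x)$.

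For $n\in\Z_+^J$ these vectors lie in $(\cC_n\psi^{-n})^\tau$, so the rank of $\widetilde P$ is at most $d(\tau,n)$. The points with $n_+=k$ are Zariski dense in the hypersurface $Q^ku_+=1$. By Lemma \ref{branch}, the corank on this hypersurface is at least $B_k^+$. Hence $(1-Q^ku_+)^{B_k^+}$ divides $\det\widetilde P$. Similarly, so does $(1-Q^ku_-)^{B_k^-}$. These two factors are coprime, so their product divides $\det\widetilde P$. Setting $u_+=u_-$ gives the first claim. The second follows in the same way from the points with $n_+=n_-$ and $n_1=k$. \hfill$\square$

\medskip

Let $\xi\mapsto\xi^\dagger$ be the linear anti-automorphism of $\Ug$ which interchanges $E_j$ with $F_j$ and fixes $K_j$. Let $\langle\cdot\rangle:I\to\C$ be the projection onto the $\Uk$-invariants. By \eqref{ind}, the formula
$$
(\xi f_0,f)=\langle\pi_x(\xi^\dagger)\cF f\rangle
$$
defines a bilinear form on $D$, contravariant with respect to $\dagger$. Its value is $\widehat T$, where $Tf_0$ is the invariant component of $\xi^\dagger f$. Hence the entries of the Gram matrix $G_\tau=((h_i,h_j))$ belong to $\Lambda$, and
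\begin{equation}\label{gramdeg}
\deg(h_i,h_j)\le(d_i+d_j)/2
\end{equation}
by Lemma \ref{symb} and Theorem \ref{HC}. With $h_i=\xi_if_0$, we also have
\begin{equation}\label{factor}
G_\tau=S_\tau P_\tau,\qquad S_\tau(x)_{ik}=\langle\pi_x(\xi_i^\dagger)g_k\rangle ,
\end{equation}
and the entries of $S_\tau$ are Laurent polynomials.

\begin{proposition}\label{gram}
$\det G_\tau$ is a non-zero constant multiple of $\Pi_\tau(x)\Pi_\tau(x^{-1})$.
\end{proposition}

{\bf Proof.} Take a partition $m$ with $d(\tau,n(m))=d$. At $x(m)$ our form is the pullback of the non-degenerate contravariant form of the simple module $L(\gamma(m))$. That form is non-degenerate on $L(\gamma(m))^\tau$. The images of the $h_j$ span this space, so they form a basis of it. Hence $\det G_\tau\ne0$.

By \eqref{factor}, $\det G_\tau$ is divisible by the polynomials of Lemma \ref{zeros}. Being $W$-invariant, it is divisible by all their $W$-translates, and so by $\Pi_\tau(x)\Pi_\tau(x^{-1})$. This product belongs to $\Lambda$ and has degree $r(r-1)\sum A_k+r\sum B_k$. By \eqref{degree} the degree equals $\sum d_j$, while \eqref{gramdeg} gives $\deg\det G_\tau\le\sum d_j$. So the quotient is a constant. \hfill$\square$

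\subsection{The quantum Kostant determinants}

It remains to distribute the factors of $\det G_\tau$ between $S_\tau$ and $P_\tau$. There are only finitely many ways to do so, and this allows us to pass from $q=1$ to every $q$ by continuity.

\begin{theorem}\label{det}
For every $q\in(0,1)$ and every $\tau$,
$$
\det P_\tau(x)=c_\tau\,x^{\nu_\tau}\,\Pi_\tau(x),\qquad c_\tau\in\C^\times,\ \nu_\tau\in\Z^r .
$$
\end{theorem}

{\bf Proof.} Put $x=x(s)$ and $\lambda_i=s_i+\rho_i$. The binomials of Proposition \ref{gram} become $1-Q^{\ell(s)}$, where $\ell$ runs over finitely many of the real affine functions
$$
\frac a2+k\pm\lambda_i\pm\lambda_j,\qquad\rho_r+k\pm\lambda_i .
$$
This list does not depend on $q$, and its members are pairwise non-proportional. By \eqref{factor}, $\det P_\tau$ is a non-zero monomial times $\prod_\ell(1-Q^{\ell})^{o_\ell(q)}$, with $o_\ell(q)\in\Z_+$. Let $o_\ell(1)$ be the exponent of $\ell$ in \eqref{cldet}. The theorem asserts that $o_\ell(q)=o_\ell(1)$. So it suffices to show that $o_\ell$ is constant near each $q_*\in(0,1]$.

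The modules $L(\mu)$ form continuous vector bundles over $(0,1]$ on which the generators act continuously, with the classical modules at $q=1$ \cite[Appendix]{BSV}. Spaces of morphisms and spaces of highest vectors are kernels of continuous families of linear maps, and their dimensions are constant. Hence near $q_*$ the vectors $\psi_i$ can be chosen continuously, and the multiplication of $\cC$ and the projections $\pr_\tau$ are continuous. Fix $n^0=n(m^0)$ with $d(\tau,n^0)=d$, and a continuous basis $v_1,\dots,v_d$ of $\cC_{n^0}^\tau$. We use the basis $g_k=v_k\psi^{-n^0}$ of $I^\tau$.

Choose combinations $\xi_j$ of words in $E$, $FK$ and $E_i,F_i$, $i\ne l_0$, with constant coefficients and with at most $d_j$ letters $E$, $FK$ in each word. We require that at $q_*$ they represent the basis $h_j$, or the symmetrized harmonic basis if $q_*=1$. Let $P(q;s)$ be the matrix of the vectors $\pr_\tau\pi_{x(s)}(\xi_j)1$. For $q=1$ we use the classical principal series in this definition.

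We claim that $P(q;s)$ is jointly continuous. If $m\in\Z^r$ and $n=n(m)\ge n^0$, then
$$
\pr_\tau(\xi_j\psi^n)=\sum_kP(q;m)_{kj}\,v_k\psi^{n-n^0}
$$
in the finite dimensional module $\cC_n$. For $q=1$ this follows from the realization in the proof of Lemma \ref{branch}. So $P(q;m)$ is continuous in $q$ for all such $m$.

For $q<1$, $P(q;s)$ is a Laurent polynomial in the variables $Q^y$, where $y$ runs over $s_1-s_2,\dots,s_{r-1}-s_r,s_r$. By Proposition \ref{Laurent}, its degrees lie in $[-e,e]$ with $e=\max d_j$. It is therefore recovered from its values at finitely many of the above $m$ by Lagrange interpolation, with $2e+1$ integer nodes $y_k$ in each variable. The interpolation coefficients
$$
Q^{-e(y-y_k)}\prod_{k'\ne k}\frac{Q^y-Q^{y_{k'}}}{Q^{y_k}-Q^{y_{k'}}}
$$
extend continuously to $q=1$, where they are polynomials in $y$. Thus, when $q_*=1$, the limit of $P(q;s)$ is a polynomial in $s$. It agrees with $P(1;s)$ at all the above $m$, hence everywhere. The claim is proved.

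For $q<1$ near $q_*$, Theorem \ref{HC} gives $\pr_\tau(\xi_jf_0)=\sum_kT_{kj}h_k$ with $\deg\widehat T_{kj}\le(d_j-d_k)/2$. The determinant of $(\widehat T_{kj})$ is thus a constant, and $\det P(q;s)$ is a constant multiple of $\det P_\tau(x(s))$. By continuity this constant is non-zero for $q$ close to $q_*$.

Now fix $\ell$, and choose a real point at which $\ell$ vanishes and the other members of the list do not. Take a small closed disc centered at this point in a complex line transversal to $\ell=0$. For $q$ near $q_*$, the function $\det P(q;\cdot)$ has no zeros in the disc other than the center, where its order is $o_\ell(q)$. By Rouch\'e's theorem this number is constant near $q_*$. \hfill$\square$

\subsection{Eigenfunctions and spherical modules}\label{conseq}

{\bf Proof of Theorem \ref{main}.} The first claim follows from Theorem \ref{HC}, since the characters of $\Lambda$ correspond to the $W$-orbits in $(\C^\times)^r$.

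Consider the module
$$
D_x=D\Big/\sum_{T\in\cT}(T-\widehat T(x))D .
$$
Then $\cE_x=D_x'$, and $\cP_x$ is the transpose of the map $D_x\to I$ induced by $\cF_x$. By Theorem \ref{HC}, the classes of the $h_j$ form a basis of $D_x^\tau$. The map $D_x^\tau\to I^\tau$ is given by the square matrix $P_\tau(x)$. So injectivity and surjectivity of $D_x\to I$ are each equivalent to the non-vanishing of all $\det P_\tau(x)$. By Theorem \ref{det} this means that $\Pi_\tau(x)\ne0$ for all $\tau$. The binomials which occur in some $\Pi_\tau$ are exactly those of \eqref{e}. Passing to the duals gives the second claim.

Every $W$-orbit contains a point with $|x_1|\le\dots\le|x_r|\le1$. At such a point no factor of \eqref{e} vanishes. \hfill$\square$

\medskip

Denote by $I_x$ the space $I$ with the action $\pi_x$.

\begin{theorem}\label{irr}
1. The vector $1$ generates $I_x$ if and only if $\mathbf e(x)\ne0$.

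2. The module $I_x$ is simple if and only if $\mathbf e(x)\mathbf e(x^{-1})\ne0$. In that case $I_x\cong I_{wx}$ for all $w\in W$.

3. The isomorphism classes of simple $\Ug$-modules with a non-zero $\Uk$-invariant vector are parametrized by $(\C^\times)^r/W$. The module attached to $Wx$ embeds into $I_x$ whenever $\mathbf e(x^{-1})\ne0$.
\end{theorem}

{\bf Proof.} The first claim is the surjectivity of $D_x\to I_x$, which has just been discussed.

The invariants of $D_x$ form a line, and this line generates $D_x$. So $D_x$ has a unique maximal submodule. It consists of the vectors $f$ such that all $\xi f$ have zero invariant component, that is, it is the radical of the contravariant form. Its highest vectors of weight $\tau$ form the kernel of $G_\tau(x)$. By Proposition \ref{gram}, $D_x$ is simple if and only if $\mathbf e(x)\mathbf e(x^{-1})\ne0$. If either this condition holds or $I_x$ is simple, then $\mathbf e(x)\ne0$ and $D_x\cong I_x$. The condition is $W$-invariant, and $D_{wx}=D_x$. This proves the second claim.

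By \eqref{ind}, a simple module with an invariant vector has the form $D/D_0$. The operators $T$ with $Tf_0\in D_0$ form a proper ideal of $\cT$. It is contained in the maximal ideal $\mathfrak m$ of some orbit $Wx$. The submodule $D_0+\mathfrak mD$ does not contain $f_0$, so it equals $D_0$. Thus $D/D_0$ is the simple quotient of $D_x$. Its line of invariants determines $\mathfrak m$, hence $Wx$.

Finally, by \eqref{factor}, Proposition \ref{gram} and Theorem \ref{det}, $\det S_\tau$ is a non-zero monomial times $\Pi_\tau(x^{-1})$. If $\mathbf e(x^{-1})\ne0$, then $\ker P_\tau(x)=\ker G_\tau(x)$ for all $\tau$. So the image of $D_x$ in $I_x$ is its simple quotient. \hfill$\square$

\subsection{A Paley--Wiener theorem}

Put $D^{i,j}=\bigoplus_{k\le i,\,k'\le j}\cA_kf_0\cB_{k'}$. These spaces replace the spaces of functions with support in a given compact set. In the Fock representation, $D^{k,k}$ consists of the operators living on the spectral subspace $y\ge Q^k$ of the element $y$ of \cite[Section 2.8]{V2}. The total degree of a monomial $x^\nu$ will mean $\sum\nu_i$.

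\begin{theorem}\label{PW}
1. The Fourier transform is a bijection of $D$ onto the space of those $\Phi\in I[x_1^{\pm1},\dots,x_r^{\pm1}]$ for which $\langle\pi_x(\xi)\Phi(x)\rangle$ is $W$-invariant for every $\xi\in\Ug$.

2. A finite function $f$ belongs to $D^{i,j}$ if and only if the total degrees of all monomials of $\cF f$ lie in $[-j,i]$.
\end{theorem}

{\bf Proof.} All the conditions involved define $\Uk$-submodules, so it suffices to consider highest vectors of a fixed weight $\tau$.

1. Injectivity follows from $\det P_\tau\ne0$. The invariance condition is necessary because the contravariant form takes values in $\Lambda$. Conversely, let $\Phi$ satisfy it, and view $\Phi$ as a column of coordinates in the basis $g_k$. The column of rational functions
$$
\phi=P_\tau^{-1}\Phi=G_\tau^{-1}(S_\tau\Phi)
$$
is $W$-invariant. By Theorem \ref{det} its denominators divide $\Pi_\tau(x)$, and by invariance they divide $\Pi_\tau(x^{-1})$. These two polynomials are coprime, so the entries $\phi_k$ lie in $\Lambda$. Identifying $\Lambda$ with $\cT$, we get $\Phi=\cF(\sum\phi_kh_k)$.

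2. Let $\tau(H_{\mathbb S})=2\sigma$. By Proposition \ref{Laurent} and \eqref{subst}, the operator $\pi_x(E)$ has total degrees $0,1$, and $\pi_x(F)$ has total degrees $-1,0$. By Lemma \ref{symb}, $h_k$ is obtained from $f_0$ by words with at most $(d_k+\sigma)/2$ letters $E$ and at most $(d_k-\sigma)/2$ letters $F$. So the total degrees in the $k$-th column of $P_\tau$ lie in the interval
$$
[-(d_k-\sigma)/2,\ (d_k+\sigma)/2]
$$
of length $d_k$. By Theorem \ref{det} and \eqref{degree}, the extreme total degrees of $\det P_\tau$ differ by exactly $\sum d_k$. Hence the components of the columns at the right ends of these intervals are linearly independent over $\C(x)$, and so are the components at the left ends.

An element $\phi\in\Lambda$ has extreme total degrees $\pm\deg\phi$. Let $f=\sum\phi_kh_k\ne0$ and $n=\max(2\deg\phi_k+d_k)$. By the linear independence just proved, the extreme total degrees of $\cF f$ are $(n+\sigma)/2$ and $-(n-\sigma)/2$. By Theorem \ref{HC}, $n$ is the exact filtration degree of $f$. Since $f$ lies in the sum of the spaces $\cA_kf_0\cB_{k'}$ with $k-k'=\sigma$, it belongs to $D^{i,j}$ if and only if $(n+\sigma)/2\le i$ and $(n-\sigma)/2\le j$. \hfill$\square$

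\end{document}
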